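\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbf W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{All weak-disorder limits for directed polymers on critical\\ hierarchical graphs with vertex disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

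\begin{abstract}
We consider a directed polymer on diamond hierarchical graphs with equal branching and segmenting numbers, in an i.i.d.\ environment carried by the vertices. For environments with exponential moments, Clark and Lochridge proved that the partition function converges to a law $\W_r$ in a critical window of inverse temperatures. We allow an arbitrary environment and an arbitrary sequence of inverse temperatures decreasing to zero. We give a necessary and sufficient condition for the normalized partition function to have a nonconstant limit, and we list all the limits. Besides the laws $\W_r$, there are two families, indexed by stable and by semistable L\'evy measures of index at most one. For environments with three moments, we obtain an explicit necessary and sufficient tail condition for convergence to $\W_r$.
\end{abstract}

\section{Introduction}

A directed polymer in a random environment is a random path reweighted by $e^{\beta H}$, where $H$ is a sum of i.i.d.\ disorder variables along the path. A \textit{weak-disorder limit} is a distributional limit of its partition function as the polymer grows and $\beta$ tends to zero. In dimension $1+1$ such a limit was found by Alberts, Khanin, and Quastel~\cite{AKQ}. In the marginal dimension $1+2$, Caravenna, Sun, and Zygouras~\cite{CSZ} obtained the critical stochastic heat flow.

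The hierarchical counterpart of the marginal dimension is the family of diamond graphs whose branching and segmenting numbers agree. For vertex disorder on these graphs, Lacoin and Moreno~\cite{LM} proved strong disorder at every temperature, and Alberts, Clark, and Koci\'c~\cite{ACK} located the critical scale of $\beta$. Clark~\cite{C1,C2} constructed limit laws $\W_r$ for edge disorder. Clark and Lochridge~\cite{CL} then showed that these laws also arise for vertex disorder. Their theorem assumes exponential moments and one particular scaling of $\beta$.

On lattices, weak-disorder limits for regularly varying tails have been studied by Dey and Zygouras~\cite{DZ} and by Berger and Torri~\cite{BT}. For linear weights $1+\beta\omega$, limits driven by L\'evy noise were obtained by Berger and Lacoin~\cite{BL} and by Gomez~\cite{G}.

Here we solve the limit problem for the model of~\cite{CL} with no assumption on the law of the disorder. Theorem~\ref{Main} says exactly when a nonconstant limit exists and which limits occur. As in the L\'evy--Khintchine theorem, a limit is described by a Gaussian parameter $r$ and a jump measure $\nu$. The two interact: a nonzero Gaussian part forces $\nu$ to be an exact power law. Theorem~\ref{Tail} deduces the optimal tail hypothesis for the theorem of~\cite{CL}.

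Our analysis treats very large vertex weights as a perturbation of the truncated model. We linearize the renormalization map in a metric of Zolotarev type, following the contraction method~\cite{RR}. For necessity, we use projections onto single inputs, a device used for variance lower bounds in~\cite{WA}. The missing tail regularity is recovered along record times, an idea borrowed from the theory of P\'olya peaks~\cite{DS}.

Section~\ref{S2} states the results. Section~\ref{S3} derives them from one proposition and four lemmas, which are proved in Section~\ref{S4}.

\section{The setup and a statement of the main results}\label{S2}

\subsection{The diamond graphs and the partition function}

Fix an integer $b\ge2$. The graph $D_0$ is one edge joining two roots. To form $D_k$, replace each edge of $D_{k-1}$ by $b$ parallel branches of $b$ edges each. The $(b-1)b^{2k-1}$ vertices created at this step have \textit{depth} $k$. For $k\le n$, each of the $b^{2k}$ edges of $D_k$ becomes a copy of $D_{n-k}$ in $D_n$. This copy, without its endpoints, is a \textit{cell of depth $k$}. A \textit{site} is a cell or a non-root vertex.

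Attach i.i.d.\ copies $\omega_a$ of a real random variable $\omega$ to the non-root vertices. The partition function $Z_n(\beta)$ is the average, over directed paths between the roots of $D_n$, of the product of $e^{\beta\omega_a}$ along the path. For random variables $X,\xi\ge0$, put
\[
\cR_\xi X:=\frac1b\sum_{i=1}^b\ \prod_{j=1}^bX_{ij}\prod_{l=1}^{b-1}\xi_{il},\qquad \cR:=\cR_1,
\]
where the factors are independent copies of $X$ and $\xi$. Then $Z_n(\beta)$ has the law of $\cR_\xi^n1$ with $\xi=e^{\beta\omega}$. If $\xi$ has mean one and variance $v$, then $\cR_\xi^k1$ has variance
\[
\varrho_k(v):=M_v^k(0),\qquad M_v(x):=\tfrac1b\big[(1+x)^b(1+v)^{b-1}-1\big].
\]

\subsection{Previous results}

Set $\kappa^2=\frac2{b-1}$, $\eta=\frac{b+1}{3(b-1)}$, $\widehat\kappa=\frac{\pi\sqrt b}{\sqrt2(b-1)}$, and $\varsigma=(\log\frac\pi2+2)\eta$. We use the following two theorems.

\begin{theorem}[\cite{C1,C2}; restated in \cite{CL}]\label{Clark}
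There is an increasing bijection $R:\R\to(0,\infty)$ with $M_0(R(r))=R(r+1)$ and
\begin{equation}\label{Rasym}
R(r-k)=\frac{\kappa^2}k\Big(1+\frac{\eta\log k+r}k\Big)+o(k^{-2})\qquad(k\to\infty).
\end{equation}
There are laws $\W_r$ with mean one and variance $R(r)$ such that $\cR\W_r=\W_{r+1}$. Their sixth centered moment is $O(|r|^{-3})$ as $r\to-\infty$. If $B_k\ge0$ has mean one and variance $R(r-k)$, and $\E(B_k-1)^4\to0$, then $\cR^kB_k\Rightarrow\W_r$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3, Lemma 4.1, Remark 4.2]{CL}}]\label{Old}
Let $r\in\R$. We have $\varrho_n(v_n)\to R(r)$ if
\begin{equation}\label{Vform}
v_n=\frac{\widehat\kappa^2}{n^2}\Big(1+\frac{2(\eta\log n+r-\varsigma)}n\Big)+o(n^{-3}).
\end{equation}
Suppose that $\omega$ has mean zero, variance one, third moment $\tau$, and $\E e^{\beta\omega}<\infty$ for all $\beta>0$. Then $Z_n(\beta_n)/\E Z_n(\beta_n)\Rightarrow\W_r$ if
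\begin{equation}\label{Bform}
\beta_n=\frac{\widehat\kappa}n\Big(1+\frac{\eta\log n+r-\varsigma-\widehat\kappa\tau/2}n\Big)+o(n^{-2}).
\end{equation}
\end{theorem}

Since $\varrho_n(v)$ increases with $v$, condition~\eqref{Vform} is also necessary for $\varrho_n(v_n)\to R(r)$. We set $R(-\infty)=0$ and $\W_{-\infty}=1$.

\subsection{Main results}

Let $\Lambda_u=\exp(\sqrt u\,\mathcal N-u/2)$, where $\mathcal N$ is a standard normal variable independent of everything else. With $\bar\xi=e^{\min(\beta\omega,1)}$, define
\[
V(\beta):=\frac{\Var\bar\xi}{(\E\bar\xi)^2},\qquad S(n,v):=(b-1)\sum_{k<n}\varrho_k(v).
\]
Given a sequence $(\beta_n)$, put $V_n=V(\beta_n)$ and
\[
\rho_n:=\varrho_n(V_n),\qquad \sigma_n^2:=S(n,V_n),\qquad
\nu_n(dz):=b^{2n}\,\P\big(b^{-n}e^{\beta_n\omega}\Lambda_{\sigma_n^2}\in dz\big).
\]
Thus $\rho_n$ is the variance of a truncated model, and $\nu_n$ is an intensity for the contributions of single vertices.

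\begin{theorem}\label{Main}
Let $\omega$ be any nonconstant real random variable, and let $(\beta_n)$ be any nonincreasing sequence of positive numbers tending to zero. The following are equivalent.
\begin{enumerate}[(a)]
\item There are $c_n>0$ such that $Z_n(\beta_n)/c_n$ converges in distribution to a nonconstant random variable $W$.
\item There are $r\in[-\infty,\infty)$ and a measure $\nu$ on $(0,\infty)$, with $(r,\nu)\ne(-\infty,0)$, such that $\rho_n\to R(r)$ and $\nu_n(z,\infty)\to\nu(z,\infty)<\infty$ for every $z>0$ that is not an atom of $\nu$.
\end{enumerate}
In this case $W>0$ almost surely. Up to a constant factor, the law of $W$ depends only on $(r,\nu)$, and it determines $(r,\nu)$. The pairs that occur are exactly the following.
\begin{enumerate}[(I)]
\item $r\in\R$ and $\nu=0$. Here $W$ is a multiple of $\W_r$.
\item $r\in\R$ and $\nu(z,\infty)=\theta z^{-\alpha}$, with $\theta>0$ and $0<\alpha\le1$.
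\item $r=-\infty$, $\nu\ne0$, and $\nu(b^{2/\alpha}z,\infty)=b^{-2}\nu(z,\infty)<\infty$ for all $z>0$, with $0<\alpha\le1$.
\end{enumerate}
\end{theorem}

The theorem concerns limits along the whole sequence. We make no claim about subsequences or non-monotone $(\beta_n)$. Every sequence of the form~\eqref{Bform} is eventually decreasing.

Under the normalization of~\cite{CL}, the criterion becomes explicit. Define
\[
\Theta(t):=t^{\frac12\eta\log b}\exp\Big(2\sqrt{\widehat\kappa\,t\log b}\Big)\,\P(\omega>t).
\]

\begin{theorem}\label{Tail}
Suppose that $\E\omega=0$, $\E\omega^2=1$, and $\E|\omega|^3<\infty$. Let $\tau=\E\omega^3$, $r\in\R$, and $\beta_n\downarrow0$. There are $c_n>0$ with $Z_n(\beta_n)/c_n\Rightarrow\W_r$ if and only if~\eqref{Bform} holds and
\begin{equation}\label{TailCond}
\lim_{t\to\infty}\frac1{\sqrt{t\log t}}\int_t^{t+\sqrt{t\log t}}\Theta(u)\,du=0.
\end{equation}
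If~\eqref{Bform} holds and $\Theta$ has a limit in $(0,\infty)$, then there is a limit of type (II) with $\alpha=1$.
\end{theorem}

If in addition $\E e^{\beta\omega}<\infty$ for some $\beta>0$, then~\eqref{TailCond} holds, and $Z_n(\beta_n)/\E Z_n(\beta_n)$ is bounded in $L^2$ under~\eqref{Bform}. One may then take $c_n=\E Z_n(\beta_n)$, as in Theorem~\ref{Old}.

\section{Regular arrays, four lemmas, and proofs of the main results}\label{S3}

\subsection{Notation and the variance recursion}

The positive constants $c,C$ may change from line to line, but do not depend on the size $n$ or the depth $k$. We write $\cL(X)$ for the law of $X$ and $\mu(f)=\int f\,d\mu$. For a random or constant $A\ge0$, define the measure $\mu\circ A$ by $(\mu\circ A)(f)=\int\E f(xA)\,\mu(dx)$.

Put $g_a(z)=z^a/(1+z^a)$ for $1\le a\le3$, and $g=g_3$. Then $g_a(tz)\le t^ag_a(z)$ for $t\ge1$, and
\begin{equation}\label{size}
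\E g_a(z\Lambda_u)\le2\,\E g_a\big(ze^{|u-u'|}\Lambda_{u'}\big).
\end{equation}
For $u\ge u'$ this follows from Jensen's inequality in the variable $z^a$. For $u<u'$ it follows from $\P(e^w\Lambda_w\ge1)\ge\frac12$.

A measure $\mu$ on $(0,\infty)$ with $\mu(g)<\infty$ is determined by the numbers $\mu(g(t\,\cdot))$, $t>0$, which form a Stieltjes transform. It is also determined by $\mu\circ\Lambda_u$. Indeed, in logarithmic coordinates this is a Gaussian convolution, whose density is a Gaussian factor times a two-sided Laplace transform.

For $0<\ep\le1$, let $S_\ep(n,v)$ be the sum $S(n,v)$ restricted to the terms with $\varrho_k(v)\le\ep$. Extend $\varrho_t(v)$ to real $t\ge0$ by linear interpolation.

\begin{lemma}\label{LVar}
\begin{enumerate}[(i)]
\item If $\varrho_n(v)\le L$, then $\varrho_{n-k}(v)\le C_L/(k+1)$ and $v\le C_L/n^2$. In particular, $S_\ep(n,v)\le C\log(n+1)$ for every $v$. If $n^2v\to0$, then $\varrho_n(v)$ and $S(n,v)$ tend to zero.
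\item If $0<v\le v'$ and $a=(v'/v)^{b-1}$, then $\varrho_k(v)\le\varrho_k(v')\le\varrho_{ak}(v)$.
\item For $n\ge n_0(\ep)$, and with $C$ independent of $\ep$,
\[
|S_\ep(n,v)-S_\ep(m,v')|\le C\ep\big(1+|n-m|+n|\log(v'/v)|\big).
\]
\item If $\varrho_n(v_n)\to R(r)>0$, then $S(n,v_n)-2\log n$ has a finite limit depending only on $r$.
\item For small $\beta$, we have $V(\beta)\ge c\beta^2$, and $\log V$ is a Lipschitz function of $\log\beta$.
\end{enumerate}
\end{lemma}

\subsection{A limit theorem for regular arrays}

\begin{definition}\label{Reg}
An \textit{array} assigns to each $n$ in an infinite set of integers a random variable $\xi>0$ and a number $T\ge1$ such that $\zeta:=\xi\mathbf 1_{\xi\le T}$ has mean one. Let $v=\Var\zeta$, let $\lambda$ be the restriction of $\cL(\xi)$ to $(T,\infty)$, and put
\[
\nu_{n,k}:=b^{2n}\lambda\circ\big(b^{-n}\Lambda_{S(n-k,v)}\big).
\]
The array is \textit{regular with parameters} $(r,\nu)$ if the following hold.
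\begin{enumerate}[(I)]
\item $\varrho_n(v)\to R(r)$ and $\E(\zeta-1)^4=O(n^{-2})$.
\item $\nu_{n,0}(g_q)$ is bounded for some $q\in[\frac32,2)$.
\item The finite measures $g\,\nu_{n,0}$ converge weakly on $(0,\infty)$ to $g\,\nu$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Arr}
For a regular array there are $c_n>0$ such that $\cR_\xi^n1/c_n$ converges in law to an almost surely positive limit. Two regular arrays have the same limit up to a constant factor if and only if they have the same parameters. If $r>-\infty$, then for arbitrarily large $u$ there is a measure $\nu'$ with $\nu=\nu'\circ\Lambda_u$.
\end{proposition}

The parameters $(-\infty,0)$ give a constant limit, as $\xi=1$ shows. The parameters $(r,0)$ give a multiple of $\W_r$, by Theorem~\ref{Old} with bounded $\omega$.

\subsection{Finding a regular subsequence}\label{S33}

Let $\omega$ and $\beta_n$ be as in Theorem~\ref{Main}. Under (a), define the \textit{value} of a vertex to be $e^{\beta_n\omega_a}$. The value of a cell of depth $k$ is its partition function divided by $c_n^{1/b^k}$. Let $X_{n,k}$ have the law of the latter.

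\begin{lemma}\label{LBack}
Assume (a).
\begin{enumerate}[(i)]
\item $W>0$ almost surely, and $X_{n,k}\to1$ in probability as $k\to\infty$, uniformly in $n\ge k$.
\item $\beta_n=O(n^{-1/2})$.
\item Fix $\ep>0$, and call a site of depth $j$ large if its value exceeds $b^{(1+\ep)j}$. As $k\to\infty$, uniformly in $n\ge k$, the probability that some site of depth at least $k$ is large tends to zero. So does $b^{2k}\P(e^{\beta_n\omega}>b^{(1+\ep)k})$.
\end{enumerate}
\end{lemma}

Fix $\gamma\in(0,\frac14]$ and $K\ge1$, and put $\ep_0=4^{-1-1/\gamma}$. Choose $q\in[\frac32,2)$ so close to $2$ that
\begin{equation}\label{qch}
q(1+\gamma/4)>2,\qquad 2+q(u-1)<2u^{1/(1+\gamma)}\quad\text{for }u\in[\ep_0,\tfrac34].
\end{equation}
By Lemma~\ref{LVar}(iii),(v), we can choose $\ep_1>0$, independent of $K$, so that $\bar\sigma_n^2:=S_{\ep_1}(n,V_n)$ satisfies
\begin{equation}\label{sigcomp}
\frac{|\bar\sigma_n^2-\bar\sigma_m^2|}{\log b}\le\frac{\ep_0\gamma}4\Big(1+n-m+n\Big(\frac{\beta_m}{\beta_n}-1\Big)\Big)
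\end{equation}
for large $n$ and $n/2\le m\le n$. Write $\varpi_n=\beta_n\omega/\log b$ and $\bar\Lambda_n=\Lambda_{\bar\sigma_n^2}$, and set
\[
G_n(s):=b^{2n}\E\,g\big(b^{\varpi_n-n-s}\bar\Lambda_n\big),\qquad
J_n(s):=b^{2n}\E\big[g_q\big(b^{\varpi_n-n-s}\bar\Lambda_n\big);\,\varpi_n>\ep_0n\big].
\]
A subsequence is \textit{tame with slack} $s_n$ if $0\le s_n=o(n)$ and, along it,
\begin{equation}\label{tame}
\E\big[b^{4\min(\varpi_n,\ep_0n)};\,\beta_n\omega>1\big]=O(n^{-5}),\qquad J_n(s_n)=O(1).
\end{equation}

To a tame subsequence we attach the array $\xi=b^{\varpi_n}/m_n$, $T=b^{\ep_0n}/m_n$, where $m_n=\E[b^{\varpi_n};\varpi_n\le\ep_0n]$. The first bound in~\eqref{tame} gives
\[
m_n\to1,\qquad v=V_n+O(n^{-5}),\qquad\E(\zeta-1)^4\le Cv+O(n^{-5}).
\]
Either $V_n\le n^{-3}$ or $v/V_n=1+O(n^{-2})$. Lemma~\ref{LVar}(i)--(iii) therefore gives $S_{\ep_1}(n,v)=\bar\sigma_n^2+O(1)$. It also shows that if one of $\varrho_n(v)$ and $\rho_n$ is bounded, then $\varrho_n(v)-\rho_n\to0$ and $S(n,v)-\sigma_n^2\to0$. Since $g(z)\le z^3$, the event $\varpi_n\le\ep_0n$ contributes $O(n^Cb^{-n})$ to $G_n(0)$, and likewise to $\nu_n(g)$ when $\rho_n$ is bounded. We use these facts without further comment.

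Let $s_n^*=\min\{s\ge0:G_n(s)\le K\}$. Call $n$ a \textit{record} if
\[
t_n\ge t_m\quad\text{for all }m\le n,\qquad\text{where}\quad t_n:=\frac{1+2s_n^*/n}{\beta_nn^\gamma}.
\]

\begin{lemma}\label{LRec}
Assume (a) or (b). There are infinitely many records, and they form a tame subsequence with slack $s_n^*$.
\end{lemma}

\begin{lemma}\label{LEx}
Assume (a) or (b), and consider a tame subsequence with slack $s_n$. If $s_n$ is bounded, then so is $\rho_n$. If $s_n\to\infty$, then $G_n(s_n)\to0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{Main}}

\begin{proof}
In parts (A)--(D) we assume that (a) or (b) holds.

\step{(A) The parameters.} Consider a tame subsequence with bounded slack. It is also tame with any slack $s_n=o(n)$ that tends to infinity. By Lemma~\ref{LEx}, $\rho_n$ is bounded and $\lim_{s\to\infty}\limsup_nG_n(s)=0$. In particular $\sigma_n^2-\bar\sigma_n^2=O(1)$. Together with the bound on $J_n$, this shows that the measures $g\nu_n$ are bounded and tight on $(0,\infty)$. Hence every subsequence has a further subsequence along which the array is regular, $\rho_n\to R(r)$, and $g\nu_n\to g\nu$.

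The pair $(r,\nu)$ does not depend on the subsequence, on $\gamma$, or on $K$, and it is not $(-\infty,0)$. Under (b) this is the hypothesis. Under (a) it follows from Proposition~\ref{Arr}.

Since $G_n(s_n^*)=K$ whenever $s_n^*>0$, Lemmas~\ref{LRec} and~\ref{LEx} show that $s_n^*$ is bounded along the records. The above therefore applies to the records.

\step{(B) From $n$ to $n+1$.} Let $n$ run through the records, and put $d_n=n(\beta_n/\beta_{n+1}-1)\ge0$. On the event $\varpi_{n+1}>\ep_0(n+1)$ we have $\varpi_{n+1}\le\varpi_n-\ep_0d_n$. By~\eqref{size} and~\eqref{sigcomp},
\begin{equation}\label{succ}
J_{n+1}(0)\le2b^2J_n(\ep_0d_n/2).
\end{equation}
The first bound in~\eqref{tame} also passes to $n+1$. So the successors of records are tame with slack zero, and they have the same parameters $(r,\nu)$.

Suppose that $r>-\infty$. By Lemma~\ref{LVar}(ii),(v), there is $c_0>0$, depending only on $b$ and $\omega$, such that $d_n\le c_0$ implies $\rho_n\le\varrho_{n+1/2}(V_{n+1})$ for large $n$. The right side tends to $\frac12(R(r-1)+R(r))<R(r)$. Hence $\liminf d_n\ge c_0$.

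Suppose that $\nu\ne0$. Then $d_n$ is bounded, since otherwise~\eqref{succ} and tightness would give $\nu=0$. Let $d$ be a limit point of $d_n$, and work along a corresponding subsequence. We have $\sigma_{n+1}^2-\sigma_n^2\to0$. This follows from Lemma~\ref{LVar}(iv) if $r>-\infty$, and from Lemma~\ref{LVar}(iii) with arbitrarily small $\ep$ if $r=-\infty$.

For $m\in\{n,n+1\}$ and fixed $t$, the event $|\varpi_m-m|>\frac12\log^2n$ contributes $o(1)$ to $\nu_m(g(t\,\cdot))$. The upper part vanishes by tightness. The lower part is at most $n^Cb^{-\frac12\log^2n}J_m(0)+o(1)$. On $|\varpi_n-n|\le\log^2n$ we have
\[
\varpi_{n+1}-(n+1)=\varpi_n-n-(1+d)+o(1).
\]
It follows that $\nu=b^2\,\nu\circ b^{-1-d}$. That is,
\begin{equation}\label{semi}
\nu(b^{2/\alpha}z,\infty)=b^{-2}\nu(z,\infty),\qquad\alpha=2/(1+d).
\end{equation}
Thus $\nu$ determines $d$, and $d_n\to d$ along all records. Since $\nu(g_q)<\infty$, we have $\alpha<2$, so $d>0$.

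\step{(C) Every large $n$ is a record.} By (B), $\liminf d_n$ along the records has a positive lower bound independent of $\gamma$ and $K$. Choose $\gamma$ smaller than this bound. By (A), $\limsup G_n(0)$ along the records is bounded in terms of $r,\nu,\ep_1$ only. Choose $K$ larger than this bound.

At every large record we now have $s_n^*=0$ and $d_n>\gamma$, so $t_{n+1}\ge t_n$. Hence $n+1$ is a record. By induction all large $n$ are records, and the whole array is regular. This gives (b). Proposition~\ref{Arr} gives (a) and the assertions about the law of $W$.

\step{(D) No other pairs occur.} Let $\nu\ne0$. Now $d_n\to d$ along all $n$, so $\beta_n=n^{-d+o(1)}$. Since $c\beta_n^2\le V_n\le C/n^2$, we get $d\ge1$, that is, $\alpha\le1$.

Suppose also that $r>-\infty$. Write $\nu=\nu'\circ\Lambda_u$ with $u$ large. By uniqueness, $\nu'$ satisfies~\eqref{semi} too. In logarithmic coordinates, $z^\alpha\nu(dz)$ is therefore a positive periodic measure convolved with a Gaussian of variance $u$. Each of its nonconstant Fourier coefficients is at most $e^{-cu}$ times the constant one in modulus. Letting $u\to\infty$ gives $\nu(z,\infty)=\theta z^{-\alpha}$.

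\step{(E) Every listed pair occurs.} Type (I) is Theorem~\ref{Old}. For the other types put $d=2/\alpha-1$. We take $\beta_n=\beta(n)$ for a smooth function $\beta(y)$, and write $t(y)=y\log b/\beta(y)$.

For type (III), let $\beta(y)=y^{-d}/\log y$. Choose $\omega\ge0$ with $\P(\omega>t(y))=\nu(b^{(1+d)y},\infty)$ for large $y$. Then $\E\omega^2<\infty$, so $n^2V_n\to0$ and $\rho_n,\sigma_n\to0$. For fixed $u$ and large $n$,
\[
b^{2n}\P(\omega>t(n+u))=\nu(b^{(1+d)u},\infty),\qquad\beta_nt(n+u)/\log b=n+(1+d)u+o(1).
\]
This gives (b).

For type (II), let $a=2/d$. Let $-\omega_0$ be uniform on $[1,2]$ if $a=2$, and have density $ax^{-1-a}$ on $[1,\infty)$ if $a<2$. In the latter case,
\[
\E(1-e^{\beta\omega_0})^j=a\beta^a\int_\beta^\infty(1-e^{-x})^jx^{-1-a}\,dx.
\]
In both cases the function $V$ of $\omega_0$ satisfies $\beta V'/V=a+O(\beta^c)$. Define $\beta(y)$ by setting this function equal to the main term of~\eqref{Vform} with $n=y$. Then $-y\beta'/\beta=d+O(y^{-c})$.

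Form the law of $\omega$ by adding to $\cL(\omega_0)$ the tail $\P(\omega>t(y))=\theta'y^{\alpha(1-\alpha)}b^{-2y}$, $y\ge y_0$. To compensate, subtract on $[-2,-1]$ the cubic polynomial density having the same moments of orders $0,\dots,3$ as the added piece. For large $y_0$ the result is a probability law. The function $V$ changes by $O(\beta^4)$, so $\rho_n\to R(r)$. Uniformly in $|x|\le\log^2n$,
\[
b^{2n}\P(\varpi_n>n+x)=(\theta'+o(1))\,n^{\alpha(1-\alpha)}b^{-\alpha x},
\]
and the left side is at most $n^Cb^{2|x|}$ for all $x$. By Lemma~\ref{LVar}(iv), $n^{\alpha(1-\alpha)}\E\Lambda_{\sigma_n^2}^\alpha$ tends to a constant $c>0$ depending only on $r$ and $\alpha$. Hence $\nu_n(z,\infty)\to c\theta'z^{-\alpha}$, and $\theta'>0$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{Tail}}

\begin{proof}
Dominated convergence gives $V(\beta)=\beta^2+\tau\beta^3+o(\beta^3)$. So $\rho_n\to R(r)$ is equivalent to~\eqref{Bform}, which we now assume. By Theorem~\ref{Main}, we must show that~\eqref{TailCond} holds exactly when $\nu_n(z,\infty)\to0$ for all $z>0$.

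Put $u_n(x)=(n\log b-x)/\beta_n$ and $F_n(x)=b^{2n}\P(\omega>u_n(x))$. Then $\nu_n(z,\infty)=\E F_n(\log(\Lambda_{\sigma_n^2}/z))$. The sequence $\widehat\kappa/\beta_n-n+\eta\log n$ converges. Expanding the square root in $\Theta$ therefore gives
\[
F_n(x)=(c+o(1))\,e^x\,\Theta(u_n(x))\qquad\text{uniformly in }|x|\le\log^2n.
\]
After tilting the Gaussian by $e^x$, this range contributes
\begin{equation}\label{avg}
(c+o(1))\,z^{-1}\E\big[\Theta(u_n(N));\,|N|\le\log^2n\big]
\end{equation}
to $\nu_n(z,\infty)$, where $N$ is normal with mean $\sigma_n^2/2-\log z$ and variance $\sigma_n^2$.

By Lemma~\ref{LVar}(iv), the Gaussian variable $u_n(N)$ has mean $\bar u_n\asymp n^2$ and standard deviation of order $\sqrt{\bar u_n\log\bar u_n}$. Also $\bar u_{n+1}-\bar u_n=O(n)$. A lower bound on its density within a bounded number of standard deviations shows that~\eqref{TailCond} is necessary. Conversely, summing over consecutive windows shows that~\eqref{TailCond} makes~\eqref{avg} vanish.

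If~\eqref{TailCond} holds or $\Theta$ is bounded, monotonicity of the tail gives $\Theta(t)=O(t)$. Then $F_n(x)\le n^Ce^{2|x|}$ for all $x$, so the range $|x|>\log^2n$ is negligible. This proves the equivalence. If $\Theta\to\theta'\in(0,\infty)$, then~\eqref{avg} tends to $c\theta'/z$, which proves the last assertion.
\end{proof}

\section{Proofs of the proposition and the four lemmas}\label{S4}

\subsection{Proof of Lemma~\ref{LVar}}

\begin{proof}
(i) We have $\varrho_{k+1}\ge\varrho_k+\frac12\varrho_k^2+\frac12v$. For $v>0$ this gives $1/\varrho_k-1/\varrho_{k+1}\ge1/(2+L)$ for $1\le k<n$, and $\varrho_{\lceil n/2\rceil}\ge nv/4$. The first assertions follow. If $n^2v\to0$, the bound $\varrho_{k+1}\le\varrho_k+C(\varrho_k^2+v)$ gives $\varrho_k\le2Ckv$ for $k\le n$ by induction.

(ii) The polynomial $M_v(x)-x$ has nonnegative coefficients and degree $b-1$ in $v$. Hence $M_{v'}(x)-x\le a(M_v(x)-x)$. Both $M_v$ and $t\mapsto\varrho_t=\varrho_t(v)$ are convex, so
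\[
M_{v'}(\varrho_t)\le\varrho_t+a(\varrho_{t+1}-\varrho_t)\le\varrho_{t+a}.
\]
Induction gives the claim.

(iii) Changing $n$ by one changes $S_\ep$ by at most $b\ep$, so we may take $m=n$ and $v\le v'$. If $\log(v'/v)>1$, use (i). Otherwise (ii) gives $\varrho_k(v)\le\varrho_k(v')\le\varrho_{k+D}(v)$ for $k\le n$, with an integer $D\le1+Cn\log(v'/v)$. The two sums then differ by at most $b\ep D$.

(iv) Put $\Delta_k=\varrho_{k+1}-\varrho_k$. By the mean value theorem,
\[
\log(\Delta_{k+1}/\Delta_k)-(b-1)\varrho_k=O(\varrho_k^2+v_n).
\]
At $k=n-j$ this quantity is $O(j^{-2})$, and for fixed $j$ it has a limit depending only on $r$. Sum over $k<n$, and use $\Delta_n\to R(r+1)-R(r)$ and $n^2\Delta_0\to\frac{b-1}b\widehat\kappa^2$.

(v) Fatou's lemma, applied to two independent copies, gives $\Var\bar\xi\ge c\beta^2$. A median of $\bar\xi$ is $1+O(\beta)$, so $\E(\bar\xi-1)^2\le C\Var\bar\xi$. The derivative of $\bar\xi$ in $\log\beta$ has modulus at most $e|\bar\xi-1|$. By the Cauchy--Schwarz inequality, the derivative of $\Var\bar\xi$ in $\log\beta$ is $O(\Var\bar\xi)$. That of $\log\E\bar\xi$ is bounded.
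\end{proof}

\subsection{Two estimates for arrays}

Fix an array, a size $n$, and $q\in[\frac32,2)$. Let $B_k=\cR_\zeta^{n-k}1$. We work under the following hypothesis, for some depth $k_1$:
\begin{equation}\label{H}
v+\E(\zeta-1)^4\le Cn^{-2},\qquad\E(B_k-1)^4\le C(k+1)^{-2}\quad(k_1\le k\le n).
\end{equation}

If $\varrho_n(v)$ is bounded and $\E(\zeta-1)^4=O(n^{-2})$, then~\eqref{H} holds with $k_1=0$. To see this, put $x_k=\E(B_k-1)^4$, and let $P$ be the product along one branch of $\cR_\zeta B_k$. Then
\[
x_{k-1}=b^{-3}\big[\E(P-1)^4+3(b-1)(\Var P)^2\big].
\]
The moment $\E(P-1)^4$ is a polynomial in the centered moments of the factors. Its linear part is the sum of their fourth centered moments. With Lemma~\ref{LVar}(i), this gives $x_{k-1}\le b^{-2}x_k+C(x_k^2+k^{-2})$ as long as $x_k\le1$. Downward induction from $x_n=0$ proves the bound beyond a fixed depth, and the finitely many remaining $x_k$ are bounded.

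Let $A_k$ be a product of $b-1$ copies of $B_k$ and $b-1$ copies of $\zeta$, all independent. Let $A_k'$ be the analogous product with $b$ copies of $B_k$ and $b-2$ copies of $\zeta$. We track a single large weight through the measures $\lambda_n=0$,
\begin{equation}\label{lin}
\lambda_{k-1}=b^2\lambda_k\circ(A_k/b)+b(b-1)\,\lambda\circ(A_k'/b),\qquad\mu_{n,k}:=b^{2k}\lambda_k\circ b^{-k}.
\end{equation}

Let $\mathcal G$ be the set of functions $\phi(z)=\E g_a(zA)$ with $1\le a\le3$ and $A\ge0$. They are nondecreasing, and they satisfy $|z^i\phi^{(i)}(z)|\le C\phi(z)$ for $i\le3$ and $\phi(tz)\le t^3\phi(z)$ for $t\ge1$.

\begin{lemma}\label{LGauss}
The following hold uniformly in $\phi\in\mathcal G$ and $z>0$. If $A\ge0$ has mean one and bounded third moment, then
\begin{equation}\label{repl}
\E\phi(z\Lambda_u)=e^{O(u)}\phi(z),\qquad\E\phi(zA)=e^{O(\E|A-1|^3)}\,\E\phi(z\Lambda_{\Var A}).
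\end{equation}
Under~\eqref{H}, for $k_1\le k<n$ and with $h_i=\sum_{j=n-i}^n1/j\le1+\log(1+i)$,
\begin{equation}\label{munu}
\mu_{n,k}(\phi)=e^{O((k+1)^{-1/2})}\,\frac{b-1}b\sum_{i=0}^{n-k-1}e^{O(h_i)}\,b^{-2i}(\nu_{n,k}\circ b^i)(\phi).
\end{equation}
In particular $\nu_{n,k}(\phi)\le C\mu_{n,k}(\phi)$, and $\mu_{n,k}(g_q(t\,\cdot))\le C\nu_{n,k}(g_q(t\,\cdot))$ for all $t>0$.
\end{lemma}

\begin{proof}
The first identity in~\eqref{repl} follows from $\partial_u\E\phi(z\Lambda_u)=\frac12\E[(z\Lambda_u)^2\phi''(z\Lambda_u)]$. By Taylor's formula, both expectations in the second identity equal
\[
\phi(z)+\tfrac12z^2\phi''(z)\Var A+O\big(\phi(z)\,\E|A-1|^3\big).
\]
Both are also at least $c\phi(z)$, since $\P(A\ge\frac12)\ge c$. This proves~\eqref{repl}.

Unwinding~\eqref{lin} gives
\[
\mu_{n,k}=\frac{b-1}b\sum_{j=k+1}^nb^{2j}\lambda\circ(b^{-j}A_j'A_{j-1}\cdots A_{k+1}).
\]
Replace the independent factors by lognormals one at a time. Their absolute third centered moments sum to $O((k+1)^{-1/2})$. For $j=n-i$, their variances sum to $S(n-k,v)+O(h_i)$. This proves~\eqref{munu}. The last two bounds follow by keeping the term $i=0$, and by using $g_q(b^iz)\le b^{qi}g_q(z)$.
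\end{proof}

Set $\delta=1-q/2\le\frac14$, $p=2-\delta=q+\delta$, and $\ep=\delta/20$. Let
\[
\cF=\big\{f\in C^1[0,\infty)\cap C^2(0,\infty):\ f(0)=f'(0)=0,\ |f''(x)|\le x^{p-2}\big\}.
\]
Put $\|\mu\|=\sup_{f\in\cF}|\mu(f)|$ and $\dd(X,X')=\|\cL(X)-\cL(X')\|$. Note that $x^p/2\in\cF$, and that $|f(x)|\le x^p$ and $f(a\,\cdot)\in a^p\cF$ for $f\in\cF$.

Fix a smooth compactly supported $\chi:[0,\infty)\to[0,1]$ equal to one on $[0,1]$. By making $|x\chi'|+|x^2\chi''|$ uniformly small, we arrange that $\chi(t\,\cdot)\cF\subset b^\ep\cF$ for all $t>0$. Given $\ep'\in(0,\ep]$, put $\chi_k(x)=\chi(b^{-(1+\ep')k}x)$.

At depth $k$, let $X^\dagger$ have law $\chi_k\cL(X)/\E\chi_k(X)$, and put $\cK_kX=X^\dagger/\E X^\dagger$. Starting from $Y_n=a_n=1$, define
\[
Y_{k-1}=\cR_{\cK_k\xi}(\cK_kY_k),\qquad a_{k-1}=(a_k\E Y_k^\dagger)^b(\E\xi^\dagger)^{b-1}.
\]
These variables have a direct meaning. Let $Z_h$ be the partition function of the cell $h$ with weights $\xi$. Independently given the weights, \textit{mark} each cell of depth $j$ with probability $1-\chi_j(Z_h/a_j)$, and each vertex of depth $j$ with probability $1-\chi_j(\xi_a)$. Let $\Omega_k$ be the event that no site of depth greater than $k$ is marked. By downward induction, conditionally on $\Omega_k$, the variables $Z_h/a_k$ at depth $k$ are independent copies of $Y_k$.

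Define $\hat\lambda_k$ and $\hat\mu_{n,k}$ as in~\eqref{lin}, with $\chi_k\hat\lambda_k$ and $\chi_k\lambda$ in place of $\lambda_k$ and $\lambda$ on the right of the recursion. Then $\hat\mu_{n,k}\le\mu_{n,k}$. Their difference, as a measure on $[0,\infty)$, has total mass
\[
\mathsf m_{n,k}=\sum_{j>k}b^{2j}\big(\hat\lambda_j+\tfrac{b-1}b\lambda\big)(1-\chi_j).
\]

\begin{lemma}\label{LLin}
Assume~\eqref{H}, and suppose that $\nu_{n,k}(g_q)\le Cb^{\ep k}$ for $k_1\le k\le n$. There is $k_0$, depending only on $b$, $q$, and the constants in these bounds, such that for $\max(k_0,k_1)\le k\le n$,
\begin{gather}
e_k:=\|\cL(Y_k)-\cL(B_k)-\hat\lambda_k\|\le b^{-3\delta k/2},\qquad\dd(Y_k,B_k)\le Cb^{(3\ep-\delta)k},\label{ek}\\
\mathsf m_{n,k}-Cb^{-\delta k/2}\le-\log\P(\Omega_k)\le2\mathsf m_{n,k}+Cb^{-\delta k/2}.\label{marks}
\end{gather}
Moreover, if $X,X'\ge0$ have mean one and $p$th moments $1+O(1/k)$, then
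\begin{equation}\label{stab}
\dd(\cR\cK_kX,\cR\cK_kX')\le b^{\delta+2\ep}\,\dd(X,X')\qquad\text{for large }k.
\end{equation}
\end{lemma}

\begin{proof}
\step{(A) The jump measures.} By Lemma~\ref{LGauss}, $\mu_{n,k}(g_q)\le Cb^{\ep k}$. Also,
\[
b^{2k}(\lambda\circ b^{-k})(g_q)\le b^{-(2-q)(n-k)}e^{CS(n-k,v)}\nu_{n,k}(g_q)\le Cb^{\ep k}.
\]
So both $\mu=\chi_k\hat\lambda_k$ and $\mu=\chi_k\lambda$ satisfy
\begin{equation}\label{mom}
\mu(x^q)\le Cb^{(3\ep-2\delta)k},\qquad\mu(x^p)\le Cb^{(3\ep-\delta)k}.
\end{equation}
By its recursion, $\hat\lambda_k$ obeys these bounds too. Thus the first bound in~\eqref{ek} implies the second.

\step{(B) The map $\cK_k$.} The functions $1-\chi_k$ and $x(1-\chi_k)$ belong to $Cb^{-pk}\cF$ and $Cb^{-(p-1)k}\cF$, respectively, and $p-1\ge2\delta$. Let $X,X'$ have mean one and bounded $p$th moments. Then $\E\chi_k(X)$ and $\E X^\dagger$ equal $1+O(b^{-2\delta k})$. They change by $O(b^{-2\delta k})\dd(X,X')$ when $X$ is replaced by $X'$. Since $\dd(tX,X)\le C|t-1|$ for $t$ near one,
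\begin{equation}\label{Kk}
\|\cL(\cK_kX)-\chi_k\cL(X)\|\le Cb^{-2\delta k},\qquad\dd(\cK_kX,\cK_kX')\le(b^\ep+Cb^{-2\delta k})\,\dd(X,X').
\end{equation}

Assume that~\eqref{ek} holds at depth $k$, as it does for $k=n$. Since $\|(1-\chi_k)\cL(B_k)\|\le Cb^{-2k}$,
\begin{equation}\label{in1}
\|\cL(\cK_kY_k)-\cL(B_k)-\chi_k\hat\lambda_k\|\le b^\ep e_k+Cb^{-2\delta k}.
\end{equation}
On $(0,\infty)$ we have $\cL(\xi)=\cL(\zeta)+\lambda$, and $\lambda$ is carried by $[1,\infty)$. By (A), $\E\chi_k(\xi)$ and $\E\xi^\dagger$ equal $1+O(b^{(3\ep-2\delta)k})$. Hence
\begin{equation}\label{in2}
\|\cL(\cK_k\xi)-\cL(\zeta)-\chi_k\lambda\|\le Cb^{(3\ep-2\delta)k}.
\end{equation}

\step{(C) Replacing the inputs.} For $f\in\cF$ and $y\ge0$, put $f_y(x)=f(x+y)-f(y)-f'(y)x$. Then $f_y\in\cF$ and
\[
|f_y(x)-f(x)|\le C\min(x^p,xy^{p-1})\le Cx^qy^\delta.
\]
Pass from $Y_{k-1}$ to $B_{k-1}$ by replacing the inputs one at a time. At a given step, an input $X$ is replaced by $B$, which is a copy of $B_k$ or $\zeta$. The output is $AX/b+H$, where $A$ is the product of the other factors on the same branch. The variables $A,H,X$ are independent. Since $\E X=\E B$, the change in the expectation of $f$ is
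\[
\E f_H(AX/b)-\E f_H(AB/b).
\]

Let $\mu$ be the measure paired with $X$ in~\eqref{in1} or~\eqref{in2}. The last display equals $\E\int f_H(Ax/b)\,\mu(dx)$, up to $b^{-p}\E A^p$ times the corresponding norm. Here $\E A^p=1+O(1/k)$. Replacing $f_H$ by $f$ costs at most $C\mu(x^q)$. Next replace the factors of $A$ by copies of $B_k$ and $\zeta$. Each is within $\dd$-distance $Cb^{(3\ep-\delta)k}$ of its replacement, so this costs at most $Cb^{(3\ep-\delta)k}\mu(x^p)$.

The resulting main terms sum to $\hat\lambda_{k-1}(f)$. By~\eqref{mom}, for large $k$,
\[
e_{k-1}\le b^{\delta+2\ep}e_k+Cb^{(6\ep-2\delta)k}.
\]
Since $\ep=\delta/20$, this closes the induction for~\eqref{ek}.

The same replacement gives $\dd(\cR X,\cR X')\le b^\delta\max(\E X^p,\E X'^p)^{b-1}\dd(X,X')$. Together with~\eqref{Kk}, this proves~\eqref{stab}.

\step{(D) The marks.} We have
\[
-\log\P(\Omega_k)=-\sum_{j>k}b^{2j}\big[\log\E\chi_j(Y_j)+\tfrac{b-1}b\log\E\chi_j(\xi)\big].
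\]
By~\eqref{ek}, $b^{2j}\E[1-\chi_j(Y_j)]=b^{2j}\hat\lambda_j(1-\chi_j)+O(b^{-\delta j/2})$. The same holds with $\xi$ and $\lambda$ in place of $Y_j$ and $\hat\lambda_j$. This gives~\eqref{marks}.
\end{proof}

\subsection{Proof of Proposition~\ref{Arr}}

\begin{proof}
For a regular array, \eqref{repl} gives $\nu_{n,k}(\phi)\le(k+2)^C\nu_{n,0}(\phi)$. So Lemmas~\ref{LGauss} and~\ref{LLin} apply with $k_1=0$. We take $\ep'=\ep$. When comparing two arrays, we use the same $q$ and $k_0$ for both.

\step{(A) Limits of the jump measures.} Condition (III), \eqref{munu}, and dominated convergence in $i$ give
\begin{equation}\label{tight}
\lim_{L\to\infty}\sup_n\,(\nu_{n,k}+\mu_{n,k})\big(g(\cdot/L)\big)=0\qquad\text{for each }k.
\end{equation}
On the scale of $\mu_{n,j}$, the mass removed at depth $j$ lies in $[b^{\ep j},\infty)$. Carry all removed pieces to depth zero by the untruncated recursion. Their sum is at most $\mu_{n,0}$. By~\eqref{repl} and~\eqref{size}, each unit of mass removed at a depth $j>k$ contributes at least $c\,g(j^{-C}b^{\ep j-\ep k/2})\ge c'$ to $\mu_{n,0}(g(b^{-\ep k/2}\,\cdot))$. Hence
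\begin{equation}\label{msmall}
\lim_{k\to\infty}\sup_n\mathsf m_{n,k}=0.
\end{equation}

Pass to a subsequence along which every $B_k$ converges in law. The limits satisfy $B_{k-1}=\cR B_k$ in law and have variances $R(r-k)$. By~\eqref{H} and Theorem~\ref{Clark}, their laws are $\W_{r-k}$.

By~\eqref{tight} and the bounds on the integrals of $g_q$, we may also assume that $g\nu_{n,k}$, $g\mu_{n,k}$, $g\hat\mu_{n,k}$ converge weakly on $(0,\infty)$. Call the limits $g\nu^{(k)}$, $g\mu^{(k)}$, $g\hat\mu^{(k)}$. Now let $A_k$ denote a product of $b-1$ independent copies of $\W_{r-k}$. With $u_k=(b-1)\sum_{j=1}^kR(r-j)$,
\begin{equation}\label{limrec}
\nu=\nu^{(k)}\circ\Lambda_{u_k},\qquad\mu^{(k-1)}=\mu^{(k)}\circ A_k,\qquad\hat\mu^{(k-1)}=\big(\chi_k(b^k\,\cdot)\hat\mu^{(k)}\big)\circ A_k.
\end{equation}
If $r>-\infty$, then $u_k\to\infty$. This proves the last assertion of the proposition.

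Write $\tilde\nu=\frac{b-1}b\sum_{i\ge0}b^{-2i}\nu\circ b^i$, and define $\tilde\nu^{(k)}$ similarly. For $\phi(z)=\E g(zA)$ with $\E A^3<\infty$, \eqref{munu} gives
\begin{equation}\label{limcomp}
\mu^{(k)}(\phi)=e^{O(k^{-1/2})}\,\tilde\nu^{(k)}(\phi).
\end{equation}
The pair $(r,\nu)$ determines $\nu^{(k)}$ by~\eqref{limrec}. It then determines $\mu^{(j)}$, because
\[
\mu^{(j)}(g(t\,\cdot))=\lim_{k\to\infty}\big(\tilde\nu^{(k)}\circ(A_{j+1}\cdots A_k)\big)(g(t\,\cdot)).
\]
It also determines $\hat\mu^{(j)}$. Indeed, the mass of $\mu^{(k)}-\hat\mu^{(k)}$ tends to zero by~\eqref{msmall}, and the last recursion in~\eqref{limrec} does not increase total variation distances.

\step{(B) Convergence.} For fixed $k\ge k_0$, the variables $Y_k$ are bounded uniformly in $n$. Pass to a subsequence along which they all converge in law, and keep the name $Y_k$ for the limits. Since $\xi\to1$ in probability, the limits satisfy $Y_{k-1}=\cR\cK_kY_k$ in law.

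The estimate~\eqref{ek} passes to the limit, because $\E B_k^4$ and $\hat\lambda_k(x^q+x^2)$ are bounded in $n$. Let $(Y_k')$ be another limit sequence arising from the same parameters. By (A), $\dd(Y_j,Y_j')\le2b^{-3\delta j/2}$. After enlarging $k_0$, \eqref{stab} gives
\[
\dd(Y_k,Y_k')\le2b^{(\delta+2\ep)(j-k)}b^{-3\delta j/2}\longrightarrow0\qquad(j\to\infty).
\]
So the laws of the $Y_k$ depend only on $(r,\nu)$, and no subsequence is needed. Also $a_{k-1}/a_k^b\to(\E Y_k^\dagger)^b$.

By~\eqref{marks} and~\eqref{msmall}, $\P(\Omega_j)\to1$ uniformly in $n$. Let $h$ be a cell of depth $k$ and let $j>k$. Conditionally on $\Omega_j$, the variable $Z_h/a_k$ converges in law to a multiple of $\cR^{j-k}Y_j$. The multiple is determined by the limit sequence $(Y_i)$. Letting $j\to\infty$, we conclude that $Z_h/a_k$ converges to a law $X_k$ depending only on $(r,\nu)$. Hence $\cR_\xi^n1$, suitably normalized, converges to $\cR^{k_0}X_{k_0}$.

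We have $\cR X_k=(\E Y_k^\dagger)^bX_{k-1}$ in law. The event $\Omega_k$ is an intersection of $b^{2k}$ independent events of equal probability. So the total variation distance between $X_k$ and $Y_k$ is $o(b^{-2k})$. In particular $X_k\to1$ in probability.

\step{(C) Positivity and injectivity.} By asking for one branch with no small factor, we get the general bound
\begin{equation}\label{low}
\P\big(\cR_\xi X<b^{-1}e^{1-b}t^b\big)\le\big(b\,\P(X<t)+b\,\P(\xi<1/e)\big)^b.
\end{equation}
Iterating it with $\xi=1$ gives $\P(X_k<e^{-Cb^m})\le2^{-b^m}$ for large $k$ and all $m$. Thus each $\cR^jX_k$ is almost surely positive and has a finite negative moment.

The map $\cR$ is injective on such laws. Indeed, the Laplace transform of $\cR X$ determines the law of the product along a branch. This determines $(\E X^{-u})^b$ for small $u>0$, and hence the law of $X$. Consequently, if two regular arrays have proportional limits, then $X_k'=y_kX_k$ in law for some constants $y_k\to1$.

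\step{(D) Recovering the parameters.} Take $\psi\in C_c^\infty(0,\infty)$ with $\psi(x)=x-1$ on $[\frac14,4]$. By~\eqref{ek} and the sixth moment bound in Theorem~\ref{Clark}, uniformly in $y\in[\frac12,2]$,
\[
\E\psi(yX_k)=y-1+O(k^{-3}),\qquad\E\psi(yX_k)^2=(y-1)^2+y^2R(r-k)+O(k^{-3}).
\]
So $y_k=1+O(k^{-3})$ and $R(r-k)-R(r'-k)=O(k^{-3})$. By~\eqref{Rasym}, $r=r'$.

Next fix $t>0$, and let $\phi_k(z)=\E g(tz\Lambda_{u_k})$. Then $\phi_k\in Ck^C\cF$ and $b^{2k}\E\phi_k(b^{-k}B_k)\le Ck^Cb^{-k}$. Using~\eqref{ek} and~\eqref{msmall}--\eqref{limcomp}, we find
\[
\lim_{k\to\infty}b^{2k}\E\phi_k(b^{-k}X_k)=\lim_{k\to\infty}\mu^{(k)}(\phi_k)=\tilde\nu(g(t\,\cdot)).
\]
Replacing $X_k$ by $y_kX_k$ does not change the limit. So the two arrays have the same $\tilde\nu$. They then have the same $\nu=\frac b{b-1}(\tilde\nu-b^{-2}\tilde\nu\circ b)$.
\end{proof}

\subsection{Proof of Lemma~\ref{LBack}}

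\begin{proof}
In parts (A) and (B), the size $n$, the inverse temperature $\beta$, and the normalizing constant are arbitrary. Write $\xi=e^{\beta\omega}$, $X_k=X_{n,k}$, and $U_k=\log X_k$. Then $X_{k-1}=\cR_\xi X_k$ in law.

\step{(A) Projections.} For a cell $h$ of depth $k$ with value $X_h$, set
\[
\Psi_k(u)=b^k\,\E\Big[\frac{X_0}{1+X_0}\,\Big|\,X_h=e^u\Big],\qquad\Sigma_k=\Var\Psi_k(U_k),\qquad\varkappa=\E\frac{X_0}{(1+X_0)^2}.
\]
Here $X_0=Q_hX_h+H$, with $Q_h>0$ and $H\ge0$ independent of $X_h$. This defines $\Psi_k$ on all of $\R$, and
\[
\Psi_k'(u)=b^k\,\E\frac{Q_he^u}{(1+H+Q_he^u)^2},\qquad|\Psi_k''|\le\Psi_k'.
\]
The variable $X_0$ is homogeneous of degree $b^k$ in the $b^{2k}$ values $X_h$. Euler's identity therefore gives $\E\Psi_k'(U_k)=\varkappa$.

Let $F$ be the copy of $U_{k-1}$ built from inputs $U_{ij}$ of depth $k$. Since $\E[\Psi_{k-1}(F)\mid U_{ij}]=\Psi_k(U_{ij})/b$,
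\begin{equation}\label{proj}
\Var D=\Sigma_{k-1}-\Sigma_k\qquad\text{for}\quad D:=\Psi_{k-1}(F)-\frac1b\sum_{i,j}\Psi_k(U_{ij}).
\end{equation}
Thus $\Sigma_k\le\Sigma_0\le1$. Also $\Var\Psi_k'(U_k)\le\Sigma_k$, because $|\Psi_k''|\le\Psi_k'$. If $\varkappa\ge\varkappa_0>0$, the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\P\big(\Psi_k'(U_k)\ge\varkappa_0/2\big)\ge c.
\end{equation}

If $\Psi_k'(u)\ge\varkappa_0/2$ and $|u'-u|\ge1$, then $|\Psi_k(u')-\Psi_k(u)|\ge\varkappa_0/4$. By Chebyshev's inequality, we may restrict~\eqref{PZ} to the set where $|\Psi_k-\E\Psi_k(U_k)|\le C$. The resulting set contains boundedly many points at mutual distances at least one. Hence there is a set $I$ of diameter at most two on which $\Psi_k'\ge\varkappa_0/2$, with $\P(U_k\in I)\ge c$.

\step{(B) A nearly additive level is nearly constant.} Let $w_k=\E\min(|U_k-U_k'|,1)$, where $U_k'$ is an independent copy. We claim that for all $\varkappa_0,\ep>0$ there is $\vartheta>0$ such that
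\begin{equation}\label{claim}
\varkappa\ge\varkappa_0,\quad\beta\le\vartheta,\quad\Sigma_{k-1}-\Sigma_k\le\vartheta\quad\Longrightarrow\quad w_k\le\ep.
\end{equation}
Suppose there is a sequence of counterexamples with $\vartheta\to0$. Translate the inputs so that $0\in I$, and translate $F$ accordingly. By~\eqref{proj}, resampling or permuting inputs changes $D$ by $o(1)$ in probability.

We first show that $U_k$ is tight. Otherwise, along a subsequence, $U_k$ falls with probability at least $c$ in a half-line whose distance from $I$ diverges. Of $I$ and this half-line, let $I_-$ be the lower set and $I_+$ the upper one. Resample $U_{11}$ to $U_{11}'$, obtaining $F'$. Consider the event that $U_{11}',U_{12}\in I_-$, that the other $2b-1$ original inputs of branches $1$ and $2$ lie in $I_+$, and that $\max_jU_{1j}\le\min_jU_{2j}$. By exchangeability, its probability is bounded below.

On this event, branch $1$ is negligible next to branch $2$, both before and after resampling. So $F-F'\to0$ in probability there. Since $\E\Psi_{k-1}'(F)\le1$, it follows that
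\[
|\Psi_{k-1}(F)-\Psi_{k-1}(F')|\le\Psi_{k-1}'(F)\big(e^{|F-F'|}-1\big)\longrightarrow0
\]
in probability on the event. But there $|\Psi_k(U_{11})-\Psi_k(U_{11}')|\ge\varkappa_0/4$. This contradicts $\Var D\to0$.

So we may assume that $X_k$ converges in law to a positive $X$. Then $F$ is tight. By~\eqref{PZ} at depth $k-1$ and the bound $|\Psi_{k-1}''|\le\Psi_{k-1}'$, the function $\Psi_{k-1}'$ is bounded below on compact sets. Swapping $U_{11}$ and $U_{21}$ leaves the sum in~\eqref{proj} unchanged. It therefore changes $F$ by $o(1)$ in probability. In the limit,
\[
(X_{11}-X_{21})\Big(\prod_{j\ge2}X_{1j}-\prod_{j\ge2}X_{2j}\Big)=0\quad\text{almost surely}.
\]
The two factors are independent, so one of them vanishes almost surely. In either case $X$ is constant. This proves~\eqref{claim}.

\step{(C) Proof of (i).} Under (a), $\varkappa$ is bounded below for large $n$. Given $\ep'>0$, \eqref{claim} and $\Sigma_0\le1$ yield a depth $k\le C(\ep')$ with $w_k\le\ep'$. Regard a cell of that depth, normalized by its median, as the whole system. For small $\ep'$, it has $\varkappa\ge\frac15$ and $\Sigma_0$ as small as we like. Then~\eqref{claim} applies at all its depths. Hence $w_k\to0$ as $k\to\infty$, uniformly in $n\ge k$.

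For fixed $k$, the sequence $X_{n,k}$ is tight on $[0,\infty)$, because $\cR_\xi X\ge(\min X_{ij})^b(\min\xi_{il})^{b-1}$. Take subsequential limits for all $k$, and let $\pi_k$ be their atoms at zero. Then $\pi_{k-1}=(1-(1-\pi_k)^b)^b$. The bound on $w_k$ gives $\pi_k(1-\pi_k)\to0$. Both $0$ and $1$ are attracting fixed points of this recursion, so $\pi_0\in\{0,1\}$. Since $W$ is nonconstant, $\pi_0=0$, and hence every $\pi_k=0$.

The medians $u_{n,k}$ of $U_k$ are therefore bounded in $n$ for each $k$. Also $u_{n,k-1}-bu_{n,k}\to0$ as $k\to\infty$, uniformly in $n\ge k$. These two facts give $u_{n,k}\to0$ in the same sense, which proves (i).

\step{(D) Proof of (ii).} By~\eqref{proj}, $\Sigma_{k-1}-\Sigma_k\ge\Var\varphi(\beta_n\omega)$, where $\varphi(y)$ is the expectation of $\Psi_{k-1}(F)$ with $\xi_{11}$ set to $e^y$. The function $\varphi$ is increasing. By (i) and~\eqref{PZ}, $\varphi'\ge c$ on $[-1,1]$ for large $k$. Hence $\Sigma_{k-1}-\Sigma_k\ge c(\beta_n^2+\P(|\beta_n\omega|>1))$. Summing over $k$ gives
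\begin{equation}\label{betan}
\beta_n^2+\P(|\beta_n\omega|>1)\le C/n.
\end{equation}

\step{(E) Proof of (iii).} Let $y_0=\frac12$ and $y_{m+1}=b^{-1}e^{1-b}y_m^b$, so that $-\log y_m\asymp b^m$. Put $P_m=\max_{k_2\le k\le n}\P(X_k<y_m)$. If $k_2$ is large, then $P_0$ is small by (i). By induction, \eqref{low} and~\eqref{betan} give $P_{m+1}\le b^{-2}(P_m+C/n)$. Hence
\begin{equation}\label{lowtail}
\P(U_k<-u)\le C(u^{-2}+1/n)\qquad(k\ge k_2,\ u\ge1).
\end{equation}

For a site of depth $j$ with value $x$, we have $X_0\ge b^{-j}x\,\Pi$. Here $\Pi$ is a product of at most $b$ copies of each of $X_1,\dots,X_j$ and at most $bj$ copies of $\xi$. These factors are independent of each other and of the disorder in the site.

Consider the event that all the $X$-factors are at least $e^{-\sqrt j}$ and all the $\xi$-factors are at least $1/e$. For large $j$ it has probability at least $c$, by~\eqref{betan}, \eqref{lowtail}, and the tightness of $U_k$ for $k<k_2$. Conditionally on this event, the negative part of $\log\Pi$ has expectation at most
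\[
C\sum_{k\le j}\E\min\big((U_k)_-,\sqrt j\big)+Cj\,\E\min(|\beta_n\omega|,1).
\]
This is $o(j)$ by (i) and~\eqref{lowtail}. So $\P(\Pi\ge b^{-\ep j/2})\ge c$ for large $j$.

Let $N$ count the large sites of depth at least $k$ that contain no other large site. For two distinct sites, the events of being counted are either independent or disjoint. Hence $\E N^2\le\E N+(\E N)^2$. Let $N'$ count those among them that also have $\Pi\ge b^{-\ep j/2}$. Then $\E N'\ge c\,\E N$, and
\[
\P(X_0>b^{\ep k/2})\ge\P(N'\ge1)\ge\frac{c^2\,\E N}{1+\E N}.
\]
Since $X_0$ is tight, $\E N\to0$. If any site of depth at least $k$ is large, then $N\ge1$. Moreover, $N$ counts every large vertex of depth at least $k$. This proves (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{LRec}}

\begin{proof}
\step{(A) Existence of records.} For each $\ep>0$, we have $b^{2k}\P(\varpi_n>(1+\ep)k)\to0$ as $k\to\infty$, uniformly in $n\ge k$. Under (a), this is Lemma~\ref{LBack}(iii). Under (b), the quantity is at most $2\nu_k(k^{-C}b^{\ep k},\infty)$, because $\beta_n\le\beta_k$.

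Using $g(z)\le\min(z^3,1)$ and summing over $k\le n$, we get $G_n(s)\le o(1)+n^Cb^{3\ep n-3s}$. Hence $s_n^*=o(n)$. Moreover, $\beta_n=O(n^{-1/2})$, by Lemma~\ref{LBack}(ii) under (a) and by Lemma~\ref{LVar}(i),(v) under (b). So $t_n\to\infty$, and there are infinitely many records. From now on, $n$ is a large record.

\step{(B) Moderate weights.} The definition of $s_m^*$ gives
\[
\P(\varpi_m>m+s_m^*+C\log m)\le4Kb^{-2m}.
\]
The record property gives $\beta_n/\beta_m\le(1+o(1))(m/n)^\gamma$ for $m\le n$. Choosing $m$ accordingly, we obtain
\[
\P(\varpi_n>x)\le b^{-(2-o(1))\,n(x/n)^{1/(1+\gamma)}}\qquad\text{uniformly in }1/\log b\le x\le\tfrac34n.
\]
For $x\le\ep_0n$ we have $4x\le n(x/n)^{1/(1+\gamma)}$. So the first expectation in~\eqref{tame} is at most $\exp(-cn^{\gamma/(1+\gamma)})$. By~\eqref{qch} and $g_q(z)\le z^q$, the event $\ep_0n<\varpi_n\le\frac34n$ contributes $o(1)$ to $J_n(s_n^*)$.

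\step{(C) Large weights.} Let $m=n-j$ with $0\le j\le n/2$, and put $d=n(\beta_m/\beta_n-1)\ge0$. The inequality $t_m\le t_n$ implies $2s_m^*+\gamma j\le2s_n^*+\frac54d$. On the event $\varpi_n>\frac34n$ we have $\varpi_m\ge\varpi_n+\frac34d$, and so
\[
\varpi_m-m-s_m^*\ge\varpi_n-n-s_n^*+(1+\gamma/2)j+d/8.
\]
By~\eqref{sigcomp}, $|\bar\sigma_n^2-\bar\sigma_m^2|\le(1+\gamma j/4+d/8)\log b$. Now~\eqref{size} and $G_m(s_m^*)\le K$ give
\[
b^{2n}\,\P\Big(b^{\varpi_n-n-s_n^*}\bar\Lambda_n>b^{1-(1+\gamma/4)j},\ \varpi_n>\tfrac34n\Big)\le4Kb^{2j}.
\]
Since $q(1+\gamma/4)>2$, summing over $j\le n/2$ gives a bounded contribution to $J_n(s_n^*)$. The values not covered require $\bar\Lambda_n\le b^{-n/5}$, an event of probability at most $e^{-cn^2/\log n}$. Thus $J_n(s_n^*)=O(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEx}}

\begin{proof}
We use the elementary bound
\begin{equation}\label{gg}
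g(z)\le2b^{-s/2}g_q(z)\qquad\text{for }z\le b^{-s/2}\le1.
\end{equation}
Under (b), $\rho_n$ is bounded, $\sigma_n^2-\bar\sigma_n^2=O(1)$, and $\nu_n(z_n,\infty)\to0$ whenever $z_n\to\infty$. The conclusion then follows from~\eqref{gg} and $J_n(s_n)=O(1)$. So assume (a), and use the array from Section~\ref{S33}.

\step{(A) The variance cannot grow too early.} Let $n'$ be the largest $k\le n$ with $\varrho_{k-1}(v)\le\ep_1$. Then $n'\to\infty$, $\varrho_{n'}(v)$ is bounded, and $S(n',v)=\bar\sigma_n^2+O(1)$. By Lemma~\ref{LVar}(i), $\E(\zeta-1)^4=O(n'^{-2})$. We claim that
\begin{equation}\label{nprime}
n-n'\le C(1+s_n).
\end{equation}

Otherwise $(n-n')/(1+s_n)\to\infty$ along a subsequence, and $\varrho_{n'}(v)>\ep_1$ there. Consider the same weights in a system of size $n'$. For that array, the quantity in Definition~\ref{Reg}(II) is at most
\[
Cb^{-(2-q)(n-n')+qs_n}J_n(s_n)\longrightarrow0.
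\]
So a further subsequence is regular with parameters $(r,0)$, where $r>-\infty$. By Proposition~\ref{Arr}, a multiple of $X_{n,n-n'}$ converges to the nonconstant law $\W_r$. This contradicts Lemma~\ref{LBack}(i). Thus~\eqref{nprime} holds, and the first assertion of the lemma follows.

\step{(B) There are no marks.} Let $s_n\to\infty$, and take $\ep=\delta/20$ as in Lemma~\ref{LLin}. Put $k=\lceil Ls_n\rceil=o(n)$, where the constant $L\ge4/\ep$ is so large that $k\ge2(n-n')$. The fourth moment bound for the system of size $n'$ gives~\eqref{H} with $k_1=k$. For $j\ge k$ we have $|\bar\sigma_n^2-S(n-j,v)|\le C\log j$. So~\eqref{repl} and~\eqref{tame} give
\begin{equation}\label{slack}
\nu_{n,j}\big(g_q(b^{-s_n}\,\cdot)\big)\le Cj^C,\qquad\nu_{n,j}(g_q)\le Cj^Cb^{2s_n}\le Cb^{\ep j}.
\end{equation}
Hence Lemma~\ref{LLin} applies. We use it with $\ep'=1/(4L)$.

Define $y_j$ by $Z_h/a_j=X_h/y_j$ for cells $h$ of depth $j$, where $X_h$ is the value of $h$. We show by downward induction that $y_j\ge\frac12$ for $k\le j\le n$ and large $n$. Suppose this holds at all depths greater than $j$. Then every marked site of depth $i>j$ has value greater than $b^{(1+\ep'/2)i}$. By Lemma~\ref{LBack}(iii), $\P(\Omega_j)=1-o(1)$, uniformly in $j\ge k$. Therefore $X_h/y_j$ is close in law to $Y_j$, which is close to one by~\eqref{ek}. The variable $X_h$ is also close to one, by Lemma~\ref{LBack}(i). Hence $y_j\ge\frac12$.

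In particular $\P(\Omega_k)\to1$, and~\eqref{marks} gives $\mathsf m_{n,k}\to0$.

\step{(C) Conclusion.} The function $\chi_{k+1}(b^{k+1}\,\cdot)$ vanishes beyond $Cb^{\ep'k}\le b^{s_n/2}$. Hence
\[
\mu_{n,k+1}(b^{s_n/2},\infty)\le\mathsf m_{n,k}\longrightarrow0.
\]
By~\eqref{size}, Lemma~\ref{LGauss}, \eqref{gg}, and~\eqref{slack},
\begin{align*}
G_n(s_n)&\le o(1)+C\mu_{n,k+1}\big(g(k^Cb^{-s_n}\,\cdot)\big)\\
&\le o(1)+Ck^{3C}b^{-s_n/2}\mu_{n,k+1}\big(g_q(b^{-s_n}\,\cdot)\big)\le o(1)+Cs_n^{C'}b^{-s_n/2}.
\end{align*}
The right side tends to zero.
\end{proof}

\end{document}
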